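\documentclass[12pt,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Anharmonicity and the replica glass transition of silica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsidered the harmonic replica computation which predicts an ideal glass transition in BKS silica at $T_0\sim 2100$~K. For any decomposition of the liquid into convex valleys we derived an exact formula for the error that the harmonic approach makes on the complexity, allowing also for unstable modes. The error is a sum of squares. If the Hessian is bounded and a finite fraction of the Si--O bonds is free to vibrate, it is at least a constant times $T$ per atom. Exponentially many valleys are then still populated where the harmonic complexity vanishes, so that point is not a Kauzmann transition. If the true complexity decays with an Arrhenius law, the approach necessarily creates a spurious transition, as we show explicitly in a solvable chain. We do not determine the true critical temperature of silica.
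\end{abstract}

\maketitle

\section{Introduction}

Silica is the standard example of a strong liquid~\cite{An}. Its viscosity stays close to an Arrhenius law down to the laboratory glass temperature $T_g\simeq 1446$~K, and no thermodynamic transition is seen on the way. Coluzzi and Verrocchio~\cite{CoVe} applied the replica approach~\cite{Mo,MePa,sferesoft,lj} to the BKS model of silica~\cite{BKS} and found instead that the complexity vanishes at $T_0\sim 2100$~K. They suggested that the potential, the closure of the liquid equations, or the treatment of the cloned liquid might be responsible, and left the question open.

Numerical work points away from such a transition. The BKS liquid crosses over from fragile to strong behavior~\cite{HoKo}, its configurational entropy has an inflection~\cite{SaScPo}, and its energy landscape appears to have a low-energy cutoff~\cite{SaReHe}. Stillinger argued that local defects keep the entropy of inherent structures positive at all temperatures~\cite{St}. The replica theory has meanwhile been refined by other approximation schemes~\cite{MaZa} and, recently, by including hopping in high dimension~\cite{IkZa}. None of these works bounds the error of the harmonic approach, or fixes its sign. There is the further difficulty that the instantaneous Hessian of silica has negative eigenvalues~\cite{LaStSc}. These are usually dropped or replaced by their absolute values~\cite{MePa2}, with no control on the result.

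In this paper we compute the error exactly. The closest earlier result belongs to convex geometry. Artstein-Avidan, Klartag, Sch\"utt and Werner~\cite{AKSW,CFGLSW} proved that the entropy of a log-concave probability density $e^{-\psi}$ in $\mathbb{R}^n$ is at most $\frac n2\log 2\pi e-\frac12\langle\log\det\nabla^2\psi\rangle$. In our language this gives the sign of the error when there are no unstable modes. It does not say whether the error survives the thermodynamic limit, and neither do the dimension-dependent stability estimates of Ref.~\cite{CaWe}. We add the exact remainder, the extension to unstable modes, a lower bound proportional to the number of atoms, and the consequences for the glass transition.

Our tool is Monasson's pinning field~\cite{Mo} with a continuously growing strength. In mathematics this process is Eldan's stochastic localization~\cite{El,ElMo}, and related processes have been used to represent the entropy and to prove other Gaussian inequalities~\cite{ElMi,CoFaMi}.

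\section{Correlated liquid phase}

We consider $N$ atoms with potential energy $U$ and Hessian $H=\nabla^2U$, and set $k_B=1$, $\beta=1/T$. One atom is held fixed to remove translations, which leaves $n=3(N-1)$ coordinates. As in Ref.~\cite{sferesoft}, the liquid is a collection of disjoint valleys $D_\alpha$, with relabelings of identical atoms counted once:
\be
Z=\sum_\alpha Z_\alpha,\qquad Z_\alpha=\int_{D_\alpha}dx\,e^{-\beta U(x)},\qquad w_\alpha=Z_\alpha/Z .
\ee
Let $s_\alpha$ be the entropy of the Boltzmann distribution restricted to $D_\alpha$, and $G_\alpha$ the covariance matrix of the coordinates in that distribution. The entropy per atom of the liquid splits exactly as
\be
S_{liq}=\Sigma+\frac1N\sum_\alpha w_\alpha s_\alpha,\qquad
\Sigma=-\frac1N\sum_\alpha w_\alpha\log w_\alpha .
\label{split}
\ee
Here $\Sigma$ is the true complexity, which vanishes at a Kauzmann transition.

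In the harmonic approach one expands $U$ to second order around the center of mass of $m$ clones. The resulting free energy is~\cite{MePa,CoVe}
\be
\phi(m)=f_{liq}(T/m)+\frac{T}{2m}\left[\frac{m-1}{N}\langle\Tr\log\beta H\rangle_{T/m}-3(m-1)\log2\pi-3\log m\right].
\ee
Its derivative $\beta\,\partial_m\phi$ at $m=1$ is the harmonic complexity
\be
\Sigma_h=S_{liq}-S_{sol},\qquad
S_{sol}=\frac32\log(2\pi eT)-\frac1{2N}\langle\Tr\log H\rangle ,
\label{harm}
\ee
whose zero defines $T_0$. The quenched approximation contained in $\phi(m)$ plays no role here, since its error is of second order in $m-1$.

We make one assumption on the shape of the valleys. {\em Each $D_\alpha$ is a compact convex set with nonempty interior, and $U$ is smooth in a neighborhood of it.} Examples are the Voronoi cells of a set of reference configurations, trimmed by linear inequalities which keep the atoms from overlapping. We do not require $U$ to be convex.

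By compactness there is a number $\eps\ge0$ such that $H+\eps>0$ on $D_\alpha$. We define
\be
\hat s_\alpha=\frac n2\log(2\pi eT)-\frac12\langle\Tr\log(H+\eps)\rangle_\alpha+\frac12\Tr\log(1+\beta\eps\,G_\alpha)
\label{shat}
\ee
and from now on take $S_{sol}=N^{-1}\sum_\alpha w_\alpha\hat s_\alpha$. When the Hessian is positive, as eq.~(\ref{harm}) presupposes, we choose $\eps=0$ and recover eq.~(\ref{harm}) up to terms $O(\log N/N)$. Otherwise eq.~(\ref{shat}) is a prescription for the unstable modes. It is exact for a Gaussian valley at every $\eps$, since in that case $G_\alpha=TH^{-1}$.

The entropy of the liquid cancels in the difference
\be
\Sigma-\Sigma_h=\frac1N\sum_\alpha w_\alpha\cE_\alpha,\qquad \cE_\alpha\equiv\hat s_\alpha-s_\alpha ,
\label{diff}
\ee
so no closure is needed to study it. We shall establish the following:
\begin{itemize}
\item $\cE_\alpha$ is an integral of squared third cumulants, and is never negative.
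\item For anharmonic pair potentials it is at least of order $NT$.
\item At low temperature it is determined by the cubic anharmonicity alone.
\end{itemize}

\section{Results}

We describe silica by the BKS potential~\cite{BKS}
\be
V_{\sigma\sigma'}(r)=\frac{z_\sigma z_{\sigma'}e^2}{r}+A_{\sigma\sigma'}e^{-B_{\sigma\sigma'}r}-\frac{C_{\sigma\sigma'}}{r^6},
\ee
with $z_{Si}=2.4$, $z_O=-1.2$ and $e^2=14.40$~eV\,\AA. In units of eV and \AA, $(A,B,C)$ equals $(18003.76,\,4.8732,\,133.538)$ for Si--O and $(1388.773,\,2.76,\,175.0)$ for O--O, and vanishes for Si--Si. In a periodic box the Coulomb term is Ewald-summed and the other terms are smoothly cut off. No extra core is needed, because atoms do not overlap inside a valley. The two theorems below do not depend on these parameters.

\subsection{The exact error}

Fix a valley $D$ and drop its index. Let $X$ be an equilibrium configuration in $D$, let $W_t$ be an independent $n$-dimensional Brownian motion, and put $Y_t=tX+W_t$. The distribution of $X$ given the path of $Y$ up to $t$ is
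\be
P_t(x)\propto\exp\left(-\beta U(x)-\frac t2\,|x-Y_t/t|^2\right),\qquad x\in D .
\label{pinned}
\ee
This is the valley pinned to the configuration $Y_t/t$ by springs of stiffness $Tt$. We call $G_t$ its covariance matrix, so that $G_0=G_\alpha$. Its third cumulants are collected in the symmetric matrices $\cC^l_t$, with entries $\langle\delta x_i\,\delta x_j\,\delta x_l\rangle_t$. The symbol $\E$ denotes the average over $X$ and $W$, and $\eta\equiv\beta\eps$.

\medskip\noindent{\bf Theorem 1.} {\em The matrix $M_t=[1-(t-\eta)G_t]^{-1}$ is positive definite for all $t\ge 0$, and}
\be
\cE=\frac14\int_0^\infty dt\,(t-\eta)^2\;\E\sum_{l=1}^n\Tr\left[(M_t\,\cC^l_t)^2\right]\;\ge\;0 .
\label{sumrule}
\ee

\noindent{\em Proof.} We follow the matrix
\be
K_t=G_t^{-1}-t+\eta ,
\ee
which interpolates between the inverse covariance and the instantaneous Hessian.

{\em (i) Positivity.} Choose $\delta>0$ with $\beta(H+\eps)\ge\delta$ on $D$. For $t\le\eta-\delta$ it is clear that $K_t\ge\delta$. For larger $t$, the Hessian of $-\log P_t$ is at least $t-\eta+\delta>0$ on the convex set $D$. The Brascamp--Lieb inequality~\cite{BrLi} then gives $G_t\le(t-\eta+\delta)^{-1}$, and again $K_t\ge\delta$. Hence $M_t=(K_tG_t)^{-1}$ is positive, and every trace in eq.~(\ref{sumrule}) is a sum of squares.

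{\em (ii) A crude bound.} Put $L=1+t+|Y_t|$. The gradient of $\log P_t$ is $O(L)$ on $D$. Shrink $D$ by a factor $1/L$ around the maximum of $P_t$. The result is a subset of $D$, of volume $|D|L^{-n}$, on which $P_t$ is comparable to its maximum. Therefore $P_t=O(L^n)$. As $D$ is bounded, all one-dimensional marginals are also $O(L^n)$, and so $G_t^{-1}=O(L^{2n})$. All coefficients below thus grow at most polynomially in $|Y_t|$, and the stochastic integrals have zero mean. The constants here depend on $N$ and $T$, but they are used only to justify limits.

{\em (iii) Evolution.} The pinned measure obeys $dP_t(x)=P_t(x)(x-\langle x\rangle_t)\cdot d\xi_t$, where $d\xi_t=dY_t-\langle x\rangle_t\,dt$ is a Brownian increment~\cite{El,ElMo}. Set $J_l=-G^{-1}\cC^lG^{-1}$. It\^o's formula gives
\be
dG=\sum_l\cC^l\,d\xi_l-G^2dt,\qquad
dK=\sum_lJ_l\,d\xi_l+\sum_lJ_lGJ_l\,dt .
\label{ito}
\ee
Applying it once more,
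\begin{align}
\frac{d}{dt}\E\log\det G&=-\E\Tr G-\frac12\E\sum_l\Tr(GJ_lGJ_l),\\
\frac{d}{dt}\E\log\det K&=\E\sum_l\left[\Tr(K^{-1}J_lGJ_l)-\frac12\Tr(K^{-1}J_lK^{-1}J_l)\right].
\end{align}
The terms containing $J_l$ add up to a perfect square. With $R=K^{-1}-G$,
\be
\frac{d}{dt}\E\log\det(KG)+\E\Tr G=-\frac12\,\E\sum_l\Tr(RJ_lRJ_l).
\label{square}
\ee

The mutual information between $X$ and $Y_t$ equals $\frac12\int_0^t\E\Tr G$~\cite{Du}. It also equals $s(t)-\frac n2\log(2\pi e/t)$, where $s(t)$ is the entropy of $X+W_t/t$. Since $K_0G_0=1+\eta G_0$, integrating eq.~(\ref{square}) yields
\begin{multline}
\E\log\det K_t+\E\log\det(tG_t)+2s(t)-n\log2\pi e\\
=\log\det(1+\eta G_0)-\frac12\int_0^tdt'\,\E\sum_l\Tr(RJ_lRJ_l).
\label{finite}
\end{multline}

{\em (iv) Strong pinning.} Let $t\to\infty$. The density of $X$ is bounded and has compact support, so $s(t)\to s$. Put $x^*=Y_t/t=X+W_t/t$. Differentiating the normalization of eq.~(\ref{pinned}) twice gives
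\be
G_t=t^{-1}+t^{-2}\,\nabla^2\log F_t(x^*),
\ee
where $F_t$ is the convolution of $e^{-\beta U}1_D$ with a Gaussian of variance $1/t$.

At points of $D$ farther than $t^{-1/4}$ from the boundary, $F_t$ and its first two derivatives converge uniformly to those of $e^{-\beta U}$. When $x^*$ is such a point,
\be
tG_t=1+o(1),\qquad K_t=\beta\,(H(x^*)+\eps)+o(1).
\label{limit}
\ee
The opposite event has probability $O(t^{-1/4})$. By (i) and (ii) both log-determinants are $O(\log(1+L))$, so by the Cauchy--Schwarz inequality this event contributes $O(t^{-1/8}\log t)$. Since $x^*\to X$, eq.~(\ref{finite}) becomes
\be
\cE=\frac14\int_0^\infty dt\,\E\sum_l\Tr(RJ_lRJ_l).
\label{sumrule2}
\ee
Finally $G^{-1}RG^{-1}=(t-\eta)M$, which turns eq.~(\ref{sumrule2}) into eq.~(\ref{sumrule}). $\square$

\medskip
Eq.~(\ref{diff}) and Theorem 1 give the true complexity exactly. Restricting the integral to any finite range of $t$ gives a lower bound on $\Sigma$, which improves on $\Sigma_h$ and converges to $\Sigma$ as the range grows.

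\subsection{The error is extensive}

To affect $T_0$ the error must be proportional to $N$. Let $U=\sum_{i<j}V_{ij}(x_i-x_j)$, and let $f_{ij}=\nabla^2V_{ij}$ be the Laplacian of the pair potential. Let $\Lambda$ be any number such that $H+\eps\le\Lambda$ on $D$, and define the thermal length $\ell=\sqrt{T/\Lambda}$.

For each pair of mobile atoms fix a unit vector $e_{ij}$, which may depend on the valley, for instance the mean direction of the bond. Fix also $\theta>0$. We call the pair {\em active} in a configuration if, when atom $j$ is displaced by $u\,e_{ij}$ with $|u|\le\ell$, the system stays in $D$ and $|df_{ij}/du|\ge\theta$ throughout. Let $N\nu$ be the mean number of active pairs.

\medskip\noindent{\bf Theorem 2.} {\em For every $N$ and $T$,}
\be
\cE\ \ge\ N\kappa T,\qquad \kappa=\frac{\nu\,\theta^2}{1872\,\Lambda^3}.
\label{extensive}
\ee

No gap in the spectrum is required, so acoustic and soft modes are allowed.

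\medskip\noindent{\em Proof.} Since $\cE$ does not depend on the unit of length, we choose it so that $\beta\Lambda=1$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

{\em (i) The error controls a resolvent.} For $t\ge t_*\equiv\eta+1$ let $Q_t=(K_t+1)^{-1}$. From eq.~(\ref{ito}),
\be
dQ=-\sum_lQJ_lQ\,d\xi_l+\sum_lQJ_l(Q-G)J_lQ\,dt .
\ee
Work in a basis where $K$ is diagonal, with eigenvalues $k_i>0$. Then $Q$, $G$ and $R$ have eigenvalues
\be
p_i=\frac1{k_i+1},\qquad g_i=\frac1{k_i+t-\eta},\qquad \varrho_i=\frac1{k_i}-g_i .
\ee
Because $t-\eta\ge1$ we have $\varrho_i\ge1/[k_i(k_i+1)]$, and therefore
\be
p_i^2\le\varrho_i,\qquad p_i^3\le\varrho_i/4,\qquad 0\le p_i-g_i\le\varrho_i .
\ee
The drift of $Q$ is positive semidefinite and $Q_{t_*}>0$. Hence the drift of $\|Q_t-Q_{t_*}\|^2$ is at most
\be
\sum_{ijl}(J_l)_{ij}^2\left[p_i^2p_j^2+2p_i^3(p_j-g_j)\right]\le\frac32\sum_l\Tr(RJ_lRJ_l).
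\ee
By eq.~(\ref{limit}) the bounded matrix $Q_t$ converges in probability to $Q(X)\equiv[1+\beta(H(X)+\eps)]^{-1}$. Integrating the drift and using eq.~(\ref{sumrule2}),
\be
\E\,\|Q(X)-Q_{t_*}\|^2\le6\,\cE .
\label{resolvent}
\ee

{\em (ii) Two clones.} Let $X'$ be a second clone, drawn independently from $P_{t_*}$, and let $\Var_*$ denote the variance in $P_{t_*}$. The matrix $Q_{t_*}$ is fixed by the pinning, so eq.~(\ref{resolvent}) gives $\E\|Q(X)-Q(X')\|^2\le12\,\cE$. Moreover
\be
\beta\,[H(X)-H(X')]=Q(X)^{-1}\,[Q(X')-Q(X)]\,Q(X')^{-1},
\ee
and both inverses have operator norm at most $2$. Therefore
\be
\sum_{ab}\E\Var_*(H_{ab})=\frac12\,\E\|H(X)-H(X')\|^2\le96\,\Lambda^2\cE .
\ee
For $i\ne j$ the $3\times3$ blocks $(i,j)$ and $(j,i)$ of $H$ both have trace $-f_{ij}$. The variances of the three diagonal entries of a block add up to at least one third of the variance of its trace. Thus
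\be
\frac23\sum_{i<j}\E\Var_*(f_{ij})\le96\,\Lambda^2\cE .
\label{blocks}
\ee

{\em (iii) One bond.} Freeze all coordinates except the displacement $u$ of atom $j$ along $e_{ij}$. On average this can only lower the variance. The conditional density $p(u)$ is supported on an interval, where
\be
-(\log p)''\le\beta(\Lambda-\eps)+t_*=2/\ell^2 .
\ee
If the pair is active at $u$, then $p(u+\ell)\,p(u-\ell)\ge e^{-2}p(u)^2$. One of the two points $u'=u\pm\ell$ therefore has $p(u')\ge p(u)/e$. We also have $|f_{ij}(u')-f_{ij}(u)|\ge\theta\ell$.

Let $\bar f$ be the conditional mean of $f_{ij}$ and $h(u)=(f_{ij}(u)-\bar f)^2p(u)$. The last two inequalities show that, at every active $u$,
\be
\tfrac12\,\theta^2\ell^2\,p(u)\le h(u)+e\,[h(u+\ell)+h(u-\ell)] .
\ee
We integrate over $u$ and average over the frozen coordinates and the pinning. Since $2(1+2e)<13$,
\be
\E\Var_*(f_{ij})\ge\frac{\theta^2T}{13\,\Lambda}\,\mathrm{Prob}(ij\ \text{is active}).
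\ee
Inserting this in eq.~(\ref{blocks}) gives eq.~(\ref{extensive}). $\square$

\medskip
The Coulomb interaction drops out of $df_{ij}/du$, because its Ewald-summed Laplacian is constant away from the charges. For the Si--O pair of BKS silica,
\be
-f'(r)=Ae^{-Br}\left(B^3-\frac{2B^2}{r}-\frac{2B}{r^2}\right)-\frac{240\,C}{r^9}.
\ee
This equals $126.6$, $142.0$ and $113.4$~eV/\AA$^3$ at $r=1.5$, $1.6$ and $1.7$~\AA. The product $-r^9f'(r)$ is increasing for $1.5$~\AA\ $\le r<9/B\simeq1.85$~\AA. The three values therefore imply $|f'|>67$~eV/\AA$^3$ on the whole interval from $1.5$ to $1.8$~\AA.

We can always take $\Lambda$ so large that $\ell\le0.05$~\AA. With $\theta=60$~eV/\AA$^3$, a Si--O bond is then active whenever its length is between $1.55$ and $1.75$~\AA, it points within $20^\circ$ of $e_{ij}$, and the displacement does not hit the boundary of the valley. This range of lengths contains the first peak of the Si--O pair correlation, and the network has $4/3$ bonds per atom.

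\subsection{The critical temperature}

We now come to the main consequence. Suppose that, in the range of temperatures considered, $\Lambda$ is bounded and the valley average of $\nu$ is bounded away from zero, uniformly in $N$. Then eqs.~(\ref{diff}) and (\ref{extensive}) give, in the thermodynamic limit,
\be
\Sigma(T)\ \ge\ \Sigma_h(T)+\kappa T
\label{main}
\ee
with a constant $\kappa>0$. Three statements follow at once.
\begin{itemize}
\item[(a)] At a zero $T_0$ of the harmonic complexity, $\Sigma(T_0)\ge\kappa T_0$. The number of relevant valleys is still exponentially large, and $T_0$ is not a Kauzmann temperature.

\item[(b)] Suppose that $\Sigma_h\ge0$ above $T_0$ and $\Sigma_h\ge-\gamma(T_0-T)$ below it. Then any Kauzmann temperature $T_K$ in the range considered satisfies
\be
T_K\le\frac{T_0}{1+\kappa/\gamma}.
\label{shift}
\ee

\item[(c)] Suppose that the range extends to $T=0$ and that $\Sigma(T)/T\to0$, as happens when the complexity is carried by defects with a finite formation energy. Then $\Sigma_h<0$ at all sufficiently low temperatures. If $\Sigma_h$ is positive at some higher temperature, it changes sign at a finite $T_0$, even though $\Sigma$ may never vanish.
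\end{itemize}

\subsection{The size of the correction}

The constant in Theorem 2 is far too small to be used as an estimate. The actual size of the error can be computed at low temperature. We take $\eps=0$ and fixed $N$, and consider a valley with a single lowest minimum, interior and nondegenerate. The computation is local, so the valley need not be convex. Unstable modes away from the minimum contribute exponentially small terms, for any prescription that keeps the average finite.

Choose linear coordinates in which the minimum is at the origin, with zero energy and unit Hessian. Denote derivatives at the minimum by subscripts, sum over repeated indices, and define
\be
a=U_{iijj},\qquad b=U_{ijk}U_{ijk},\qquad c=U_{iik}U_{jjk}.
\ee
Laplace's method gives
\be
\log Z_\alpha=\frac n2\log2\pi T+T\left(-\frac a8+\frac b{12}+\frac c8\right)+O(T^2).
\ee
It also gives $\langle x_k\rangle=-\frac T2U_{iik}+O(T^2)$. Expanding $\Tr\log H(x)$ to second order in $x$, we get $\langle\Tr\log H\rangle=\frac T2(a-b-c)+O(T^2)$. Using $s_\alpha=\partial_T(T\log Z_\alpha)$,
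\begin{align}
s_\alpha&=\frac n2\log2\pi eT+T\left(-\frac a4+\frac b6+\frac c4\right)+O(T^2),\label{strue}\\
\hat s_\alpha&=\frac n2\log2\pi eT+T\left(-\frac a4+\frac b4+\frac c4\right)+O(T^2).
\end{align}
The terms $a$ and $c$ cancel in the difference. In the normal modes of the original coordinates, with Hessian eigenvalues $\lambda_i$, we are left with
\be
\cE_\alpha=\frac{T}{12}\sum_{ijk}\frac{U_{ijk}^2}{\lambda_i\lambda_j\lambda_k}+O(T^2).
\label{cubic}
\ee
The usual anharmonic correction around an inherent structure, which is the term linear in $T$ in eq.~(\ref{strue}), can have either sign. The definite sign of eq.~(\ref{cubic}) comes from evaluating the Hessian on instantaneous configurations.

The following numbers are an estimate and not a bound. We replace $H$ by its mean diagonal, which is the starting point of the expansion used in Refs.~\cite{lj,CoVe}. The stiffness of an atom of species $\sigma$ is then $k_\sigma=\frac13\langle\sum_jf_{ij}\rangle$. Keeping in eq.~(\ref{cubic}) only the terms which involve two distinct atoms,
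\be
\Sigma-\Sigma_h\approx\frac T4\sum_{\sigma\sigma'}\frac{\rho\,c_\sigma c_{\sigma'}}{k_\sigma^2k_{\sigma'}}\int d^3r\;g_{\sigma\sigma'}(r)\left[V'''^{\,2}+\frac6{r^2}\left(V''-\frac{V'}r\right)^2\right],
\label{pair}
\ee
where $\rho$ is the number density, $c_\sigma$ are the concentrations and $V=V_{\sigma\sigma'}$. This needs only the pair correlation functions.

Take ideal tetrahedra, with Si--O distance $1.6$~\AA\ and O--O distance $2.6$~\AA. In units of eV and \AA, the Si--O potential has $V'=10.0$, $V''=24.85$ and $V'''=-165.3$. The Laplacians are $f_{SiO}=37.35$ and $f_{OO}=3.32$. Hence
\be
k_{Si}=\tfrac43f_{SiO}=49.8,\qquad k_O=\tfrac23f_{SiO}+2f_{OO}=31.5 .
\ee
The Si--O bonds alone contribute $0.31\,T/\mathrm{eV}$ to eq.~(\ref{pair}), that is about $0.056$ per atom at $2100$~K. If $T\,d\Sigma_h/dT$ at $T_0$ lies between $0.3$ and $1$, this would lower the critical temperature by roughly $300$ to $100$~K.

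\subsection{A solvable case}

Statement (c) can be seen at work in a system which certainly has no transition. Consider a chain with one end fixed, in which every atom can be of either of two species at equal chemical potential. Neighbors interact through an exponential repulsion, and the chain is under constant pressure. This is a two-component Toda chain~\cite{To}, with bond energy
\be
v=E_0\,(e^{-u}+u)+E_d\,\chi,\qquad u=(r-r_\chi)/\lambda .
\ee
Here $\chi=1$ for a bond between like atoms, which is a defect, and $\chi=0$ otherwise. The valleys are the sequences of species, and the Hessian is positive everywhere.

The bonds are independent, so the free energy is analytic for all $T>0$. The complexity
\be
\Sigma=-q\log q-(1-q)\log(1-q),\qquad q=\frac1{1+e^{E_d/T}},
\ee
is strictly positive and decays with an Arrhenius law.

With $y=E_0/T$, the variable $\omega=ye^{-u}$ has a gamma distribution with shape parameter $y$, and $\beta v''=\omega/\lambda^2$. Let $\Psi=\Gamma'/\Gamma$ be the digamma function. The true and harmonic entropies per bond are
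\be
\log\lambda+\log\Gamma(y)+y-y\Psi(y)\qquad\text{and}\qquad\log\lambda+\tfrac12\log2\pi e-\tfrac12\Psi(y).
\ee
Therefore
\be
\Sigma-\Sigma_h=\tfrac12\log2\pi e-\log\Gamma(y)-y+\left(y-\tfrac12\right)\Psi(y)=\frac1{12y}+\frac1{24y^2}+O(y^{-3}),
\ee
in agreement with eq.~(\ref{cubic}). For every $E_d>0$ the harmonic complexity is negative at low temperature.

As an illustration, we match $E_0=V''^{\,3}/V'''^{\,2}=0.56$~eV to the BKS Si--O bond and take the round value $E_d=1$~eV. At $2200$~K we have $\Sigma=0.0320$ and $\Sigma-\Sigma_h=0.0334$. At $2300$~K the two numbers are $0.0387$ and $0.0351$. The harmonic approach thus places an ideal glass transition between these temperatures, although it has been given the exact liquid entropy and the exact spectrum. The value of $E_d$ is arbitrary, and no quantitative connection with silica is implied.

\section{Discussion}

Ref.~\cite{CoVe} raised the possibility that the treatment of the correlated liquid overestimates the critical temperature. For the harmonic approximation, and under the hypotheses of eq.~(\ref{main}), we have proved that it does. The missing entropy is given exactly by eq.~(\ref{sumrule}), and it is at least linear in $T$. A linear term eventually dominates an Arrhenius complexity, so the bias is most serious in strong liquids. There a finite $T_0$ is not evidence of a transition, and neither is the agreement between two closures of the liquid equations, since both feed the same biased formula. The theorems apply equally to the soft-sphere and Lennard-Jones mixtures of Refs.~\cite{sferesoft,lj}.

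We have not found the true critical temperature of BKS silica, nor shown that it is zero. Our theorems concern the harmonic formula evaluated exactly. The value $2100$~K also contains the errors of the closure and of the approximate evaluation of $\langle\Tr\log H\rangle$, which we do not control. The estimate (\ref{pair}) goes in the right direction, but for the slopes considered above it does not bring $T_0$ below $T_g$. It ignores the soft rotations of the tetrahedra, which have a large weight in eq.~(\ref{cubic}) and may well increase the correction.

The hypotheses should also be kept in mind. The uniform bounds on $\Lambda$ and $\nu$ are natural for a network of intact bonds, but we have assumed them. If the landscape has a residual entropy at its low-energy cutoff~\cite{SaReHe}, statement (c) does not apply, while (a) and (b) still do. Convexity of the valleys enters through the Brascamp--Lieb inequality. If many convex cells connected by hopping are merged into one non-convex valley, the complexity decreases. This is the sign of the correction found by Ikeda and Zamponi~\cite{IkZa}, and it is a separate effect from the vibrational one studied here.

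The correction can be tested numerically. Eq.~(\ref{cubic}) requires only inherent structures and their normal modes, and eq.~(\ref{sumrule}) requires only sampling within a pinned valley. For unstable modes, eq.~(\ref{shat}) provides a replacement for the customary prescriptions whose error has a known sign, so that a positive value of $\Sigma_h$ certifies a positive complexity.

\end{document}
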